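\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsu}{\mathfrak{su}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Lie algebra action on Heisenberg principal series]
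{Lie algebra action on Heisenberg principal series of quaternionic and split exceptional groups: a short algebraic proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a quaternionic Lie group of real rank $4$ or a split group of type $E_6$, $E_7$ or $E_8$, and let $P$ be its Heisenberg parabolic subgroup. G.~Zhang determined the action of $\fg$ on the $K$-types of the representations induced from characters of $P$. We give a short algebraic proof of his theorem. The action is read off from one identity in a tensor product. Its Clebsch--Gordan coefficients are found by polynomial interpolation, without the Harish-Chandra $c$-function, and their squared moduli come out as explicit products. Two signs in the original formulation are corrected.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a simpler proof of the main result of G.~Zhang \cite[Theorem 5.1]{Z23}, the formula for the Lie algebra action on principal series induced from a Heisenberg parabolic subgroup. All groups and both families of representations in \cite{Z23} are covered.

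\subsection{The representations}
Let $\fg=\fk+\fp$ be one of the Lie algebras in Table \ref{tab}, $G$ its connected adjoint group, and $K$ the maximal compact subgroup. An element $E\in\fp$ defines the Heisenberg parabolic subgroup $P=MAN$, and we consider
\[
I(\nu,+)=\Ind_P^G(1\otimes e^\nu\otimes1),\qquad
I(\nu,-)=\Ind_P^G(\sgn\otimes e^\nu\otimes1).
\]
Their $K$-types $W_\mu$ have unbounded multiplicities. They are described by spherical polynomials $\phi_{\mu;l,p}$ for line bundles over a compact Hermitian symmetric space $K/L_1$ of rank $4$. The problem is to expand $\pi_\nu(E)\phi_{\mu;l,p}$ in these polynomials.

\subsection{The result and the method}
The expansion is Theorem \ref{main}. Each coefficient is an affine function of $\nu$ times a nonzero constant $C$, which is also a coefficient in a product of two spherical polynomials.

In \cite{Z23} the derivative is split into three terms, and each is expanded separately. The constants $C$ are obtained from the asymptotics of spherical functions on the non-compact dual of $K/L_1$, as quotients of $c$-functions for line bundles. We replace both steps.

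First, the whole derivative is a single matrix coefficient of $\fp^\C\otimes W_\mu$, formed with an operator that is scalar on each irreducible summand. This proves the expansion in a few lines.

Second, the constants $C$ define a difference operator on Weyl group invariant polynomials. It preserves leading terms, and it never uses values outside the set of highest weights. By interpolation there is only one such operator, and it is easy to write one down. This gives $|C|$ in closed form, and shows that $C\neq0$, with no analysis and no case distinction.

Besides the root data of $K/L_1$, we quote two classical results: Schlichtkrull's form of the Cartan--Helgason theorem and the Harish-Chandra isomorphism. No lemma of \cite{Z23} is used. Remark \ref{signs} explains the two sign corrections. We do not revisit the applications in \cite[Sections 6--7]{Z23}.

\subsection{Earlier results and a question}
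The $c$-function method for product formulas is due to Vretare \cite{Vr}. It is used for Hermitian groups in \cite{Z22}, and most recently for $SL(n+2,\R)$ by van Haastrecht \cite{vH}. The group $G_{2(2)}$ is treated in \cite{FHWZ} by explicit computations with $SU(2)$.

Several ingredients of our proof are known. Expressing the action of $\fp$ through the Casimir element of $\fk$ is the idea of Branson, \'Olafsson and {\O}rsted \cite{BOO}, which \cite{Z23} also uses. Encoding the action by a map $W\to\fp^\C\otimes W$ follows Kable \cite{Ka}; see also \cite{FHWZ}. The factorization \eqref{C} is as in \cite{Z23}. Lemma \ref{interp}, and the use of vanishing conditions to study difference operators, come from Knop and Sahi \cite{KS}. Our operator $T_p$ is a rational version of an operator which Rains \cite{Ra} applied, by such a vanishing argument, to Okounkov's interpolation polynomials \cite{Ok}. Sahi and Zhang \cite{SZ} showed that these polynomials are the Harish-Chandra images of the Shimura operators. Our contribution is to identify $T_p$ directly in the tensor product, which makes the $c$-function unnecessary.

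It would be interesting to adapt the argument to \cite{FHWZ,vH}, where the relevant weights of $\fp^\C$ do not form one Weyl group orbit.

\subsection{Organization}
Sections \ref{s2} and \ref{s3} fix the groups and the $K$-types. The expansion is proved in Section \ref{s4}. Its constants are evaluated in Appendix \ref{app}.

\subsection*{Notation}
\begin{enumerate}
\item $\N=\{0,1,2,\dots\}$; $kX=\operatorname{Ad}(k)X$.
\item $B$: a positive multiple of the Killing form of $\fg$; $\langle X,Y\rangle=B(X,\bar Y)$ on $\fp^\C$. Inner products are linear in the first variable.
\item $\sigma\in\{\pm1\}^4$ is both a weight and a sign change, $\sigma x=(\sigma_jx_j)_j$.
\item $\lambda=\mu+\rho$ throughout.
\end{enumerate}

\section{The Lie algebras and their Heisenberg parabolic subgroups}\label{s2}

\subsection{Strongly orthogonal roots and the space $K/L_1$}
The facts in this subsection are standard; see \cite{GW,BK} and Table \ref{tab}. The $K$-module $\fp^\C$ is irreducible with highest weight
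\[
\gamma=\tfrac12(\beta_1+\beta_2+\beta_3+\beta_4),
\]
where the $\beta_j$ are strongly orthogonal roots of $\fk^\C$ of equal length. We scale $B$ so that $(\beta_j,\beta_j)=2$, and write $x=(x_1,\dots,x_4)$ for $\frac12\sum x_j\beta_j$. Thus $(x,y)=\frac12\sum x_jy_j$ and $\gamma=(1,1,1,1)$.

Let $L_1$ be the centralizer in $K$ of $H=\frac12\sum\beta_j^\vee$. Then $K/L_1$ is a compact Hermitian symmetric space of tube type, and the $\beta_j$ are its Harish-Chandra roots. Write $i\sim j$ if $\beta_i$ and $\beta_j$ belong to the same simple ideal of $\fk^\C$. The equivalence classes are intervals, which we call \emph{blocks}, and the $\beta_j$ decrease within each block. The restricted roots are $\pm\beta_j$, with multiplicity $1$, and $\frac12(\pm\beta_i\pm\beta_j)$ for $i<j$, $i\sim j$, with multiplicity $a>0$. The half sum of the positive roots of $\fk^\C$ projects onto the span of the $\beta_j$ as $\rho$, where
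\begin{equation}\label{rho}
\rho_j=1+a\cdot\#\{i: i\sim j,\ i>j\}.
\end{equation}
The restricted Weyl group $\cW$ is generated by the sign changes and the permutations within blocks.

\subsection{The subgroup $P=MAN$}
Let $E_1\in\fp^\C$ be a unit highest weight vector, and put
\[
E_{-1}=\overline{E_1},\qquad E=E_1+E_{-1},\qquad F=i(E_1-E_{-1}).
\]
Then $[E_1,E_{-1}]=H$, $[E,F]=-2iH$ and $B(E,E)=B(F,F)=2$. The operator $\ad E$ is conjugate to $\ad H$ and has eigenspaces
\[
\fg=\fn_{-2}+\fn_{-1}+(\fm+\R E)+\fn_1+\fn_2,\qquad \fm\perp E,\qquad \fn_2=\R(F-iH).
\]
Let $P=MAN$ be the parabolic subgroup with $A=\exp\R E$ and $\fn=\fn_1+\fn_2$. The group $M$ acts on $\fn_2$ by a character $\sgn$, whose kernel we call $M_0$.

The group $L_1$ acts on $E_1$ by a character $\chi$, with $d\chi(H)=2$. Its kernel is $L_0=K\cap M_0$. The product of the reflections in the $\beta_j$ sends $\gamma$ to $-\gamma$. After multiplying a representative by an element of $\exp(i\R H)$, we get $w_0\in K$ with $w_0E_{\pm1}=E_{\mp1}$. Hence
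\[
w_0H=-H,\qquad w_0^2\in L_0,\qquad M=M_0\cup M_0w_0,
\]
and conjugation by $w_0$ inverts $\chi$.

\section{Induced representations and their $K$-types}\label{s3}

\subsection{The spaces $I(\nu,\pm)$}
For $\nu\in\C$ let $I(\nu,0)$ be the space of $K$-finite functions on $G$ with
\[
f(gme^{tE}n)=e^{-t\nu}f(g),\qquad m\in M_0,\ n\in N.
\]
The left regular action of $\fg$ is denoted by $\pi_\nu$. The involution $Rf(g)=f(gw_0)$ commutes with $\pi_\nu$, and its eigenspaces are $I(\nu,\pm)$. Restriction identifies $I(\nu,0)$ with the $K$-finite functions on $K/L_0$. These are spanned by the matrix coefficients
\[
f_{w,v}(k)=\langle w,kv\rangle
\]
of finite dimensional unitary representations of $K$, with $v$ fixed by $L_0$. For arbitrary vectors we have $f_{w,v}f_{w',v'}=f_{w\otimes w',v\otimes v'}$.

For $p\in\Z$ put
\[
\Gamma_p=\{\mu\in(|p|+2\N)^4:\ \mu_i\ge\mu_j\text{ whenever } i<j,\ i\sim j\}.
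\]
We apply \cite[Theorem 7.2]{Sch} to the simple ideals of $\fk$.

\begin{theorem}[Schlichtkrull]\label{sch}
The irreducible representations of $K$ containing a nonzero vector on which $L_1$ acts by $\chi^p$ are exactly the $W_\mu$ with highest weight $\mu\in\Gamma_p$. The vector is unique up to a scalar.
\end{theorem}

Fix such unit vectors $v_p=v_p^\mu$, with $v^\gamma_{\pm1}=E_{\pm1}$ and $w_0v_p=v_{-p}$ for $p\ne0$. For $p=0$ there is no choice: $w_0v_0^\mu=\epsilon_\mu v_0^\mu$ with $\epsilon_\mu=\pm1$. For $\mu\in\Gamma_l\cap\Gamma_p$ define, as in \cite{Z23},
\[
\phi_{\mu;l,p}=f_{v_l,v_p},\qquad
\phi^\pm_{\mu;l,p}=(1\pm R)\phi_{\mu;l,p}\in I(\nu,\pm).
\]

\subsection{Products of spherical polynomials}

\begin{lemma}\label{tensor}
Let $\mu\in\Gamma_p$ and $\delta=\pm1$. For $\sigma\in\{\pm1\}^4$, the module $W_{\mu+\sigma}$ occurs at most once in $\fp^\C\otimes W_\mu$. Fix an isometric embedding whenever it occurs. Then
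\begin{equation}\label{cg}
E_\delta\otimes v^\mu_p=\sum_{\sigma:\ \mu+\sigma\in\Gamma_{p+\delta}}\alpha_\sigma(p,\delta)\,v^{\mu+\sigma}_{p+\delta}
\end{equation}
for some numbers $\alpha_\sigma(p,\delta)$, taken to be zero if $W_{\mu+\sigma}$ does not occur.
\end{lemma}

\begin{proof}
The multiplicity of $W_{\mu+\tau}$ in $\fp^\C\otimes W_\mu$ is at most that of the weight $\tau$ in $\fp^\C$. For $\tau=\sigma$ this is $1$, since $\sigma$ is conjugate to $\gamma$. The left side of \eqref{cg} transforms by $\chi^{p+\delta}$, so it has components only where $\mu+\tau\in\Gamma_{p+\delta}$. Then all $\tau_j$ are odd. No weight of $\fp^\C$ is longer than $\gamma$, so all $\tau_j=\pm1$.
\end{proof}

Applying $w_0$ to \eqref{cg} gives
\begin{equation}\label{sym}
\alpha_\sigma(-p,-\delta)=\epsilon\,\alpha_\sigma(p,\delta),
\end{equation}
where $\epsilon=\epsilon_\mu$ if $p=0$, $\epsilon=\epsilon_{\mu+\sigma}$ if $p+\delta=0$, and $\epsilon=1$ otherwise. Taking the matrix coefficient of two vectors \eqref{cg} gives the product formula
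\begin{gather}
\phi_{\gamma;\delta_1,\delta_2}\,\phi_{\mu;l,p}
=\sum_\sigma C_\sigma(l,\delta_1;p,\delta_2)\,\phi_{\mu+\sigma;l+\delta_1,p+\delta_2},\label{prod}\\
C_\sigma(l,\delta_1;p,\delta_2)=\alpha_\sigma(l,\delta_1)\,\overline{\alpha_\sigma(p,\delta_2)}.\label{C}
\end{gather}
The sum is over the $\sigma$ with $\mu+\sigma\in\Gamma_{l+\delta_1}\cap\Gamma_{p+\delta_2}$.

\section{Lie algebra action on the induced representations}\label{s4}

\subsection{The action of $E$}
Define the rational function
\begin{equation}\label{c}
b(x;p)=\prod_{j=1}^4\frac{x_j+p+1}{2x_j}\ \prod_{i<j,\ i\sim j}\frac{x_i+x_j+a}{x_i+x_j}.
\end{equation}

\begin{theorem}\label{main}
Let $\nu\in\C$, $\mu\in\Gamma_l\cap\Gamma_p$ and $\lambda=\mu+\rho$. In $I(\nu,\pm)$ we have
\begin{multline}\label{action}
\pi_\nu(E)\phi^\pm_{\mu;l,p}
=\sum_{\sigma,\delta_1,\delta_2}\frac12\Big(\nu+\sum_{j=1}^4\sigma_j(\mu_j+\rho_j)-\sum_{j=1}^4\rho_j-2p\delta_2\Big)\\
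\times C_\sigma(l,\delta_1;p,\delta_2)\,\phi^\pm_{\mu+\sigma;l+\delta_1,p+\delta_2}.
\end{multline}
The sum is over $\sigma\in\{\pm1\}^4$ and $\delta_1,\delta_2=\pm1$ with $\mu+\sigma\in\Gamma_{l+\delta_1}\cap\Gamma_{p+\delta_2}$. The $C_\sigma$ are the coefficients of the product formula \eqref{prod}, and for every term of the sum
\begin{equation}\label{modulus}
|C_\sigma(l,\delta_1;p,\delta_2)|^2=b(\sigma\lambda;\delta_1l)\,b(\sigma\lambda;\delta_2p)>0.
\end{equation}
For fixed $\mu$ and $\sigma$, the coefficient $C_\sigma$ depends only on $|l|$, $|l+\delta_1|$, $|p|$, $|p+\delta_2|$, apart from the signs in \eqref{sym} when one of these is zero.
\end{theorem}

\begin{remark}\label{signs}
Formula \eqref{action} is that of \cite[Theorem 5.1]{Z23}. Two statements accompanying it there need a sign.

(1) It is assumed there that $\epsilon_\mu=1$, so that $\phi^-_{\mu;l,0}=0$. But for $\mu=(2,0,0,0)=\beta_1$, the module $W_\mu$ is a simple ideal of $\fk^\C$, and $v_0$ is proportional to the component of $H$ in it. Since $w_0H=-H$, we get $\epsilon_\mu=-1$. The terms with $p+\delta_2=0$ must therefore be kept in $I(\nu,-)$. Analogous signs appear in \cite{FHWZ,vH}.

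(2) The coefficients of \eqref{prod} are asserted there to be positive. Their phases depend on the vectors $v_p^\mu$, and no choice makes them all positive. Indeed, evaluating
\[
\phi_{\gamma;1,-1}\,\phi_{\gamma;-1,1}=\sum_\sigma C_\sigma\,\phi_{\gamma+\sigma;0,0}
\]
at the identity gives $\sum_\sigma C_\sigma=0$. The positivity that does hold is \eqref{modulus}, together with $C_\sigma(p,\delta;p,\delta)>0$.
\end{remark}

\subsection{Proof of Theorem \ref{main}}
For $Y\in\fp$ we have
\begin{equation}\label{iwa}
Y\equiv\tfrac12B(Y,E)E-[E,Y]-\tfrac12B(Y,F)\,iH\pmod{\fm+\fn}.
\end{equation}
To see this, write $\fp$ as the orthogonal sum of $\R E$, $\fm\cap\fp$, $\R F$ and the space where $(\ad E)^2=1$. On the first two, \eqref{iwa} is clear. On the last two it says that $F-iH\in\fn$ and $Y+[E,Y]\in\fn$.

Let $\{Z_r\}$ be an orthonormal basis of $(\fk,-B)$, so that
\[
[E,Y]=-\sum_rB(Y,[Z_r,E])Z_r.
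\]
Let $X\in\fp$, $w\in W_\mu$ and $v=v^\mu_p$. The value $\pi_\nu(X)f_{w,v}(k)$ is the right derivative of $f_{w,v}$ at $k$ along $-Y$, where $Y=k^{-1}X$. Under right differentiation, $\fm+\fn$ acts by $0$, $E$ acts by $-\nu$, and $Z\in\fk$ sends $f_{w,v}$ to $f_{w,Zv}$. Also $B(Y,U)=f_{X,U}(k)$ for $U\in\fp$. Hence \eqref{iwa} gives $\pi_\nu(X)f_{w,v}=f_{X\otimes w,\,Sv}$, where
\[
Sv=\tfrac{\bar\nu}2E\otimes v-\sum_r[Z_r,E]\otimes Z_rv+\tfrac12F\otimes iHv.
\]
Put $\Omega=-\sum_rZ_r\otimes Z_r$. Since $Hv=2pv$, this reads
\begin{equation}\label{key}
Sv=\sum_{\delta=\pm1}\Big(\frac{\bar\nu}2+\Omega-p\delta\Big)(E_\delta\otimes v).
\end{equation}

The Casimir element $-\sum Z_r^2$ acts on $W_\mu$ by $(\mu,\mu+2\rho)$. So on $W_{\mu+\sigma}\subset\fp^\C\otimes W_\mu$ the operator $2\Omega$ is the scalar
\[
(\mu+\sigma,\mu+\sigma+2\rho)-(\mu,\mu+2\rho)-(\gamma,\gamma+2\rho)=\sum_j\sigma_j\lambda_j-\sum_j\rho_j.
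\]
Take $X=E$ and $w=v_l$, and expand both $E\otimes v_l$ and \eqref{key} by \eqref{cg}. As the $W_{\mu+\sigma}$ are orthogonal, we obtain \eqref{action} with $\phi$ in place of $\phi^\pm$. Applying $1\pm R$ proves \eqref{action}.

Formula \eqref{modulus} follows from \eqref{C} and Proposition \ref{coef} below. The last assertion follows from \eqref{sym}, because $|p|$ and $|p+\delta|$ determine $(p,\delta)$ up to a common sign. \qed

\appendix

\section{Clebsch--Gordan coefficients and table of $(\fg,\fk)$}\label{app}

\begin{proposition}\label{coef}
If $\mu\in\Gamma_p$ and $\mu+\sigma\in\Gamma_{p+\delta}$, then
\[
|\alpha_\sigma(p,\delta)|^2=b(\sigma\lambda;\delta p)>0.
\]
\end{proposition}

For example, let $\fg=\fe_{7(7)}$, $\mu=\gamma$, $\sigma=-\gamma$, $p=-1$ and $\delta=1$. Then $\lambda=(8,6,4,2)$, and the formula gives $1/70=1/\dim\fp$, as it must for the invariant part of $E_1\otimes E_{-1}$.

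\subsection{Invariant polynomials and a difference operator}
Let $\cU_m$ be the space of $L_1$-invariant elements of order at most $m$ in $U(\fk^\C)$. Let $\Lambda_n$ be the space of $\cW$-invariant polynomials in $x$ of degree at most $2n$, with $\Lambda_{-1}=0$. Invariant polynomials are even in each variable.

We use the Harish-Chandra isomorphism for line bundles in the following form; see \cite{Shi} or \cite[Part I, Chapter 5]{HS}.

\begin{theorem}\label{hc}
For $u\in\cU_m$ there is a polynomial $\hat u(x;p)$, linear in $u$, invariant under $\cW$ in $x$, and of total degree at most $m$ in $(x,p)$, such that
\[
u\,v_p^\mu=\hat u(\mu+\rho;p)\,v^\mu_p,\qquad p\in\Z,\ \mu\in\Gamma_p.
\]
For each $p\in\Z$, the map $u\mapsto\hat u(\cdot\,;p)$ sends $\cU_{2n}$ onto $\Lambda_n$.
\end{theorem}

The dependence on $p$ is immediate from the construction. One writes $u$ in a Poincar\'e--Birkhoff--Witt basis adapted to an Iwasawa decomposition, discards the terms with a nilpotent factor, applies $p\,d\chi$ to the factors from $\fl_1^\C$, and shifts by $\rho$.

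Now define
\[
T_pf(x)=\sum_{\sigma\in\{\pm1\}^4}b(\sigma x;p)\,f(x+\sigma).
\]

\begin{lemma}\label{diff}
Let $p\in\Z$.
\begin{enumerate}
\item If $f\in\Lambda_n$, then $T_pf-f\in\Lambda_{n-1}$.
\item If $\mu\in\Gamma_p$, then $b(\sigma\lambda;p)$ is positive when $\mu+\sigma\in\Gamma_{p+1}$, and is zero otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $T_pf(x)=\sum_\sigma g(\sigma x)$, where $g(x)=b(x;p)f(x+\gamma)$ is symmetric in each block. So $T_pf$ is $\cW$-invariant. It has at most simple poles along the reflecting hyperplanes of $\cW$, and no others. Invariance under a reflection excludes a simple pole, so $T_pf$ is a polynomial. For generic $x$ we have $b(t\sigma x;p)\to2^{-4}$ as $t\to\infty$. Hence $T_pf$ and $f$ agree in degree $2n$ and above.

(2) By \eqref{rho}, $\lambda_j\ge|p|+1$, and $\lambda_i-\lambda_j=\mu_i-\mu_j+(j-i)a>0$ for $i<j$ in one block. So no denominator vanishes. If $\mu+\sigma\notin\Gamma_{p+1}$, one of two things happens.
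\begin{itemize}
\item For some $j\sim j+1$ we have $\mu_j=\mu_{j+1}$ and $(\sigma_j,\sigma_{j+1})=(-1,1)$. Then $\sigma_j\lambda_j+\sigma_{j+1}\lambda_{j+1}+a=0$.
\item For the last index $j$ of a block we have $\mu_j=p\ge0$ and $\sigma_j=-1$. Then $\sigma_j\lambda_j+p+1=0$.
\end{itemize}
Suppose instead that $\mu+\sigma\in\Gamma_{p+1}$. A factor of \eqref{c} with positive denominator has a positive numerator. A factor with negative denominator has a negative numerator: if $\sigma_i=-1$, then $\lambda_i>|p+1|$, and $\lambda_i-\sigma_j\lambda_j>a$ for $j>i$ in the same block.
\end{proof}

\subsection{Interpolation}
For $p\ge0$ put $\Gamma_p^n=\{\mu\in\Gamma_p:\sum_j(\mu_j-p)\le2n\}$. The argument for the next lemma is that of \cite{KS}.

\begin{lemma}\label{interp}
For $p\ge0$, each function on $\rho+\Gamma_p^n$ is the restriction of a unique element of $\Lambda_n$.
\end{lemma}

\begin{proof}
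Write $\mu=p\gamma+2\kappa$, where $\kappa\in\N^4$ is nonincreasing in each block and $\sum\kappa_j\le n$. The same $\kappa$ index the monomial basis of $\Lambda_n$, so it suffices to prove uniqueness.

We allow any number $r$ of variables, and any base point $y\in(0,\infty)^r$ that is nonincreasing in each block. We show by induction on $r+n$ that an $f\in\Lambda_n$ vanishing at all $y+2\kappa$ is zero. This is trivial if $r=0$ or $n<0$. The points with $\kappa_r=0$ show, by induction, that $f$ vanishes identically on $x_r=y_r$. By invariance,
\[
f=g\prod_{j\sim r}(x_j^2-y_r^2),\qquad g\in\Lambda_{n-s},
\]
where $s$ is the size of the block of $r$. The product is nonzero at the points with $\kappa_r\ge1$, so $g$ vanishes there. These are the points for degree $n-s$, with $y$ increased by $2$ on that block. By induction $g=0$.
\end{proof}

\subsection{Proof of Proposition \ref{coef}}
By \eqref{sym} we may assume $\delta=1$. For $\mu\in\Gamma_p$ and an invariant polynomial $f$, put
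\[
D_pf(\mu)=\sum_{\sigma:\ \mu+\sigma\in\Gamma_{p+1}}\Big(|\alpha_\sigma(p,1)|^2-b(\sigma\lambda;p)\Big)f(\lambda+\sigma).
\]
The points $\lambda+\sigma$ in this sum are dominant, so invariant polynomials separate them. It is therefore enough to show $D_p=0$. Positivity is then Lemma \ref{diff}(2).

\emph{Step 1: $D_p$ lowers the degree.} Let $f\in\Lambda_n$, and choose $u\in\cU_{2n}$ with $f=\hat u(\cdot\,;p+1)$. Write the coproduct of $u$ as $\sum u_{(1)}\otimes u_{(2)}$, and put
\[
u'=\sum\langle u_{(1)}E_1,E_1\rangle\,u_{(2)}.
\]
Since $L_1$ acts on $E_1$ by a unitary character, $u'$ is $L_1$-invariant. Moreover $u'-u$ has order less than $2n$. By \eqref{cg} and Theorem \ref{hc},
\[
\sum_\sigma|\alpha_\sigma(p,1)|^2f(\lambda+\sigma)
=\langle u(E_1\otimes v_p),E_1\otimes v_p\rangle
=\langle u'v_p,v_p\rangle=\widehat{u'}(\lambda;p).
\]
With Lemma \ref{diff}(2), this gives $D_pf(\mu)=Q_u(\lambda;p)$, where
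\[
Q_u(x;p)=\widehat{u'}(x;p)-\sum_\sigma b(\sigma x;p)\,\hat u(x+\sigma;p+1).
\]
The part of $\hat u$ of degree $2n$ in $x$ is independent of $p$. So $\widehat{u'}(\cdot\,;p)$ agrees with $f$ in degree $2n$, and so does $T_pf$ by Lemma \ref{diff}(1). Hence $Q_u(\cdot\,;p)\in\Lambda_{n-1}$.

\emph{Step 2: $D_p=0$ for $p\ge0$.} Suppose inductively that $D_p$ kills $\Lambda_{n-1}$, and let $f\in\Lambda_n$. By Lemma \ref{interp} we may subtract an element of $\Lambda_{n-1}$ and assume that $f$ vanishes on $\rho+\Gamma_{p+1}^{n-1}$. If $\mu\in\Gamma_p^{n-1}$ and $\mu+\sigma\in\Gamma_{p+1}$, then $\mu+\sigma\in\Gamma_{p+1}^{n-1}$, because $\sigma_j\le1$. So $D_pf$ vanishes on $\Gamma_p^{n-1}$. By Step 1 and Lemma \ref{interp}, $D_pf=0$.

\emph{Step 3: all $p$.} For each $u$, Step 2 and Lemma \ref{interp} give $Q_u(\cdot\,;p)=0$ for all integers $p\ge0$. As $Q_u$ is polynomial in $p$, it vanishes identically. By Step 1, $D_p=0$ for every $p\in\Z$. \qed

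\subsection{Table}
Table \ref{tab} lists the Lie algebras with the data used above. The last three are the split algebras of type $E$, and the others are quaternionic.

\begin{table}[ht]
\small
\begin{tabular}{|l|l|l|c|c|c|}
\hline
$\fg$&$\fk$&$\fp^\C$&blocks&$a$&$\rho$\\
\hline
$\fso(4,4)$&$\fsu(2)^4$&$(\C^2)^{\otimes4}$&$1|2|3|4$&--&$(1,1,1,1)$\\
$\fso(4,d)$, $d\ge5$&$\fsu(2)^2+\fso(d)$&$\C^2\otimes\C^2\otimes\C^d$&$1|2|34$&$d-4$&$(1,1,d-3,1)$\\
$\mathfrak f_{4(4)}$&$\fsu(2)+\fsp(3)$&$\C^2\otimes\wedge^3_0\C^6$&$1|234$&$1$&$(1,3,2,1)$\\
$\fe_{6(2)}$&$\fsu(2)+\fsu(6)$&$\C^2\otimes\wedge^3\C^6$&$1|234$&$2$&$(1,5,3,1)$\\
$\fe_{7(-5)}$&$\fsu(2)+\fso(12)$&$\C^2\otimes\C^{32}$&$1|234$&$4$&$(1,9,5,1)$\\
$\fe_{8(-24)}$&$\fsu(2)+\fe_7$&$\C^2\otimes\C^{56}$&$1|234$&$8$&$(1,17,9,1)$\\
\hline
$\fe_{6(6)}$&$\fsp(4)$&$\wedge^4_0\C^8$&$1234$&$1$&$(4,3,2,1)$\\
$\fe_{7(7)}$&$\fsu(8)$&$\wedge^4\C^8$&$1234$&$2$&$(7,5,3,1)$\\
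$\fe_{8(8)}$&$\fso(16)$&$\C^{128}$&$1234$&$4$&$(13,9,5,1)$\\
\hline
\end{tabular}
\medskip
\caption{The pairs $(\fg,\fk)$ and the root data of $K/L_1$.}\label{tab}
\end{table}

\end{document}
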